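# Terahertz magneto-reflection determines the density and scattering profiles of a transient plasma

Claude

*Autonomous unpublished manuscript*

## Abstract

Using the analytic structure of the Drude magneto-conductivity, we prove that terahertz (THz) reflection at one time delay determines the effective mass, the density profile $n(z)$, and the scattering-rate profile $1/\tau(z)$ of a photoexcited plasma. The data are the complex reflection amplitudes at normal incidence, either over any interval of magnetic field at one frequency or over any frequency band at one nonzero field. No profile shape, recombination law, or scattering law is assumed. We require only mild smoothness, a scattering rate that decreases with depth, and one nondegeneracy condition. For a field scan, this condition holds at all densities in every plasma thinner than a quarter wavelength. It also holds at all delays in the depth-resolved Auger model with a scattering rate linear in density. For layers of finite thickness it can be dropped if transmission and back-side reflection are recorded as well. The density dependence of the scattering rate is therefore fixed by the data at a single delay.

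## I. INTRODUCTION

Time-resolved THz spectroscopy is a standard contact-free probe of photocreated carriers. It has been used to study how their scattering rate depends on density in InSb [1], Si [2,3], and GaAs [4]. The pump, however, creates a plasma whose density varies strongly with depth. The probe then sees many densities, and hence many scattering rates, at once.

In this paper we show that, in a magnetic field, this mixture can be separated uniquely. Each depth has its own cyclotron resonance (CR), located at a complex field or frequency set by the local scattering rate. Together these resonances form a branch cut of the reflection amplitude. The discontinuity across the cut is one complex function, and we prove that it fixes two real functions, the density and the scattering rate.

Zudov, Mitchell, Chin, and Kono [1] described THz magneto-reflection from InSb with a uniform Drude plasma. They assumed Auger-like decay and a law $1/\tau=\alpha n^\beta+1/\tau_i$, and their fits gave $\beta\approx1$. Later analyses included depth through an exponential profile [3] or a diffusion model [4]. Dodge, Lopez, and Sahota showed that a wrong profile can cause large errors [5]. They solved a family of nonlinear profiles exactly, taking the position that local conductivities cannot be extracted without a profile model [6]. Kaj *et al.* recently adjusted a power-law profile self-consistently [7]. Each of these treatments selects the profile from a parametric family.

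Inverse scattering theory covers related cases: collisionless plasmas [8] and media with a frequency-independent conductivity [9]. The Borg–Marchenko theorem for complex potentials [10] implies uniqueness from zero-field data at variable angle of incidence, although such data give only the ratio of density to mass. For general dispersive media at fixed angle, uniqueness fails [11]. To our knowledge, it has not been shown before that fixed-angle reflection determines both Drude profiles. Our results are exact to all orders in the density.

## II. THEORETICAL METHODS

The sample fills $z>0$, and the magnetic field $B$ is along $z$. A circularly polarized probe $\propto e^{-i\omega t}$ arrives from vacuum at normal incidence. As in Ref. [1], the plasma is frozen during the probe and has a single carrier mass $m$. We let both $n$ and $\gamma=1/\tau$ depend on depth:

$$\epsilon(z)=\epsilon_b-\frac{n(z)e^2}{\epsilon_0m\,\omega[\omega-\omega_c+i\gamma(z)]},\qquad \omega_c=\frac{eB}{m}. \tag{1}$$

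Here $\epsilon_b$ is the known lattice permittivity. Put $k=\omega/c$, $K=k\sqrt{\epsilon_b}$, $\rho=\mu_0e^2n/m$, and $\zeta=i(\omega-\omega_c)$. The electric field obeys

$$u''=Uu,\qquad U=\frac{i\omega\rho(z)}{\zeta-\gamma(z)}-K^2. \tag{2}$$

We call a plasma of thickness $0<L\le\infty$ *admissible* if:

- $n$ is positive and integrable on $[0,L)$, and zero beyond $L$;
- $\gamma'<0$ on $[0,L)$, and $\inf\gamma>0$;
- $n$ and $\gamma'$ are Lipschitz on compact subintervals of $[0,L)$.

The sign of $\gamma'$ is the expected one when the density falls with depth and scattering grows with density. We write $\Sigma=[\inf\gamma,\gamma(0)]$, and $z_s$ for the depth at which $\gamma=s$.

We consider two measurements of the reflection amplitude $r$.

- In a *field scan*, $\omega>0$ is fixed, with $\operatorname{Re}K>0$ and $\operatorname{Im}K\ge0$, and $B$ varies.
- In a *frequency scan*, $B\ne0$ is fixed and $\omega>0$ varies. Here we take $\epsilon_b$ to be a positive constant and consider only finite $L$.

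The scanned values may be any set with an accumulation point, such as an arbitrarily short interval. In a frequency scan, $\omega=\omega_c-i\zeta$ and $K$ are functions of $\zeta$. In both scans,

$$\operatorname{Re}\omega\neq0\quad\text{for }\zeta\in\Sigma. \tag{3}$$

Let $f(z;\zeta)$ be the solution of Eq. (2) asymptotic to $e^{iKz}$ at large depth. Its Volterra series converges and is analytic for $\zeta\notin\Sigma$. Knowing $r$ is equivalent to knowing

$$Y(\zeta)=\frac{f'(0;\zeta)}{f(0;\zeta)}=ik\,\frac{1-r}{1+r}. \tag{4}$$

For physical $B$ and $\omega$, the energy flux into the sample is positive, so $f(0;\zeta)\neq0$. Thus $Y$ is meromorphic off $\Sigma$.

At $\zeta=s\in\Sigma$, Eq. (2) is singular at $z_s$. We show below that $f$ has a finite limit there,

$$F(s)=\lim_{z\downarrow z_s}f(z;s).$$

We call the plasma *regular* if $F(\gamma(z))\ne0$ for $0\le z<L$. A zero of $F$ would mean that the plasma below $z_s$, closed by a perfect mirror, supports a source-free outgoing wave at exactly $\zeta=s$.

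## III. RESULTS

### A. Reflection Alone

**Theorem 1.** *Suppose two admissible plasmas have the same $r$ in a field scan or in a frequency scan, and one of them is regular. Then they have the same $m$, $L$, $n(z)$, and $\gamma(z)$. If all the profiles are real analytic, regularity can be weakened to $F(\gamma(0))\neq0$.*

When the rate is a function of the local density, the curve $z\mapsto(n(z),\gamma(z))$ is the graph of that function. One delay therefore fixes $1/\tau(n)$ over all densities present in the sample. This determines whether a power law holds and, if so, its exponent. Repeating the scan at other delays fixes $n(z,t)$ with no kinetic model.

Regularity is itself a property of the data. Equations (9) and (10) below show that it means that $Y$ jumps across every interior point of $\Sigma$ and diverges logarithmically at $\gamma(0)$. A plasma with a depth-independent rate has no jump, because $\Sigma$ is then a point. It can never reproduce the data of a regular plasma.

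The following cases are regular with no restriction on the density.

**Proposition 2.** *An admissible plasma is regular in each of these cases:*

*(i) a field scan with $|K|L<\pi/2$;*

*(ii) a frequency scan with $\sqrt{\epsilon_b[\omega_c^2+\gamma(0)^2]}\,L/c\le3/4$;*

*(iii) a field scan with $L=\infty$ and*

$$n(z)=\frac1{C_2t+e^{z/d}/n_0},\qquad \gamma=\gamma_i+an, \tag{5}$$

*for any positive $C_2,d,n_0,\gamma_i,a$ and any delay $t\ge0$.*

For InSb at 42 μm, the parameters of Ref. [1] give $\epsilon_b\approx13$, so case (i) covers every admissible plasma thinner than about 2.9 μm. Case (iii) applies the decay and scattering laws of Ref. [1] at each depth to a pump with absorption length $d$. In all three cases the competing plasma in Theorem 1 need only be admissible.

### B. Reflection and Transmission

Let $t_f$ be the amplitude transmitted into the substrate, and $r_b$ the reflection amplitude for a wave incident from the substrate. All phases are referred to $z=0$.

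**Theorem 3.** *Two admissible plasmas of finite thickness that have the same $r$, $t_f$, and $r_b$ in a field scan have the same $m$, $L$, $n(z)$, and $\gamma(z)$. Regularity is not required.*

### C. Finite Data

Fix $L$ with $|K|L<\pi/2$. Let $\mathcal K$ be the set of admissible plasmas of this thickness for which $m$, $n$, $\gamma$, and $-\gamma'$ lie between given positive constants, and $n$ and $\gamma'$ have Lipschitz constants at most a given value. Let $B_1,B_2,\dots$ be distinct fields in a bounded interval.

**Corollary 4.** *For each $\eta>0$ there are an integer $J$ and a tolerance $\nu>0$ with the following property. If two members of $\mathcal K$ have reflection amplitudes within $\nu$ at $B_1,\dots,B_J$, then their masses, and their profiles at every depth, agree to relative accuracy $\eta$.*

## IV. DISCUSSION

We now derive these results. Tildes refer to the second plasma.

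### A. The Resonant Layer

Define the positive, locally Lipschitz function $g=\rho/|\gamma'|$. Fix $0\le z_0<z_1<L$, and let $\zeta$ range over a small disk about $\gamma(z_0)$. The values of $f$ and $f'$ at $z_1$ are analytic in this disk. For $0\le z\le z_1$, integration by parts gives

$$\Lambda(z;\zeta)\equiv\int_z^{z_1}U\,dy=-i\omega g(z)\ln[\zeta-\gamma(z)]+\Lambda_0, \tag{6}$$

where

$$\Lambda_0=i\omega g(z_1)\ln[\zeta-\gamma(z_1)]-i\omega\int_z^{z_1}g'\ln[\zeta-\gamma]\,dy-K^2(z_1-z)$$

is bounded. Logarithms take their principal values.

We remove the singularity by the usual quasi-derivative substitution [12], $v=u'+\Lambda u$. Equation (2) becomes

$$u'=v-\Lambda u,\qquad v'=\Lambda v-\Lambda^2u. \tag{7}$$

For $\zeta_1,\zeta_2$ in the same closed upper or lower half plane, Plancherel's theorem gives

$$\int_{-\infty}^{\infty}|\ln(\zeta_1-y)-\ln(\zeta_2-y)|^2dy\le8\pi|\zeta_1-\zeta_2|.$$

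Hence $\Lambda$ and $\Lambda^2$, as elements of $L^1(0,z_1)$, are Hölder continuous in $\zeta$ with exponent $1/2$ on each closed half disk. By Gronwall's inequality, the propagator of Eq. (7) is bounded there, jointly continuous in $z$ and $\zeta$, and Hölder continuous in $\zeta$ with the same exponent. Its determinant is one, so $f$ and its quasi-derivative never vanish together. In particular, $F$ exists and is continuous.

Let subscripts $\pm$ denote limits at $\zeta=s\pm i0$, with $0<z_s<z_1$. From Eq. (6),

$$\Lambda_+-\Lambda_-=\begin{cases}0,&z>z_s,\\ 2\pi\omega g(z_s),&z<z_s.\end{cases} \tag{8}$$

Thus $(f_+,v_+)=(f_-,v_-)$ at $z_s$. For $z<z_s$, the functions $f_\pm$ solve the same equation. Their Wronskian is constant and equals

$$f_+v_--v_+f_-+(\Lambda_+-\Lambda_-)f_+f_-.$$

Letting $z\uparrow z_s$, we obtain the jump formula

$$(f_+f_-'-f_+'f_-)\big|_{z=0}=2\pi\omega\,g(z_s)F(s)^2. \tag{9}$$

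Next, $Y=v/f-\Lambda$ at $z=0$. As $\zeta\to\gamma(0)$, this gives

$$\begin{aligned}
&Y=i\omega g(0)\ln[\zeta-\gamma(0)]+O(1)&&\text{if }F(\gamma(0))\ne0,\\
&|Y|\ge\text{const}\,|\zeta-\gamma(0)|^{-1/2}&&\text{if }F(\gamma(0))=0.
\end{aligned} \tag{10}$$

At any point other than the two ends of $\Sigma$, the vector $(f,f')$ at $z=0$ is nonzero and Hölder continuous from each side. There $Y$ either stays bounded or grows at least as a power. *Logarithmic growth can therefore occur only at an end of $\Sigma$.*

### B. Matching at the Surface

Assume that the two plasmas have the same data and that $F(\gamma(0))\neq0$. In the complex plane of the scanned variable, $\Sigma$ is the vertical segment

$$B=\frac me(\omega+is)\quad\text{or}\quad\omega=\frac{eB}{m}-is,\qquad s\in\Sigma.$$

Two vertical segments cannot disconnect the plane. By the identity theorem, $Y=\tilde Y$ everywhere off the two segments.

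By Eq. (10), $Y$ grows logarithmically at the point $s=\gamma(0)$ of the first segment. This point must then be an end of the second segment. Comparing real parts gives $m=\tilde m$, so the two plasmas share the variable $\zeta$.

By Eq. (9), $Y$ jumps at every $s$ slightly below $\gamma(0)$, so these values belong to $\tilde\Sigma$. The common end is therefore the upper one, and $\tilde\gamma(0)=\gamma(0)$. Equation (10), applied to the second plasma, now gives $\tilde F(\gamma(0))\ne0$.

### C. Uniqueness near the Surface

The central step is to show that the profiles agree in some surface layer. We use $x=\gamma(0)-\gamma$ as the coordinate in each plasma, with dots denoting $d/dx$. Each plasma is then described by $z(x)$ and $g(x)=\rho\dot z$. Put

$$\Delta=z-\tilde z,\qquad D=g-\tilde g,\qquad E=\|\Delta\|+\delta\|D\|,$$

where the norms are maxima over a short interval $[0,\delta]$. Both $\Delta$ and $D$ are real and Lipschitz, and $\Delta(0)=0$. We measure rates in a fixed unit and write $\ell(x)=\ln(1/x)$. All constants below are uniform for $0\le x<w\le\delta$ and independent of $\delta$, once $\delta$ is small.

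Fix $w$, set $s=\gamma(0)-w$, and choose either side of the cut. Evaluate $\omega$ and $K$ at $\zeta=s$. The functions $u=f_\pm/f_\pm(0)$ and $p=f_\pm'/f_\pm(0)$ satisfy

$$\dot u=\dot zp,\qquad \dot p=-K^2\dot zu-\frac{i\omega gu}{w-x}, \tag{11}$$

with $u(0)=1$ and $p(0)=Y_\pm$. The second plasma has the same initial values.

Because $F(\gamma(0))\neq0$, both $u$ and $1/u$ are bounded. Equation (6) and one integration give

$$\begin{aligned}
p(x)&=-i\omega g(x)u(x)\,\ell(w-x)+O(1),\\
u(x)&=u(w)+O\big((w-x)\,\ell(w-x)\big).
\end{aligned} \tag{12}$$

Equation (9) reads $Y_--Y_+=2\pi\omega g(w)u_+(w)u_-(w)$. The left side is common to the two plasmas, so

$$g\,u_+u_-=\tilde g\,\tilde u_+\tilde u_-\quad\text{at }x=w. \tag{13}$$

To compare $u(w)$ with $\tilde u(w)$, let $(\phi,\psi)$ solve Eq. (11) for the second plasma with $\phi(w)=0$ and $\psi(w)=1$. This solution exists by Eq. (7), which also gives $\phi=O(w-x)$ and $\psi=O(1)$. Equation (11) then shows that $\dot\phi$ and $\dot\psi$ are bounded.

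Consider $G=u\psi-p\phi$. At $x=w$ it equals $u(w)$. At $x=0$ it equals the constant Wronskian $\tilde u\psi-\tilde p\phi$, whose value is $\tilde u(w)$. Direct differentiation gives

$$\dot G=\dot\Delta H+\frac{i\omega D\,u\phi}{w-x},\qquad H=p\psi+K^2u\phi.$$

The second term integrates to $O(\delta\|D\|)$. We integrate the first by parts, using the antiderivative $\Delta(x)-\Delta(w)$. The boundary term at $w$ vanishes because $H$ diverges only logarithmically. Thus

$$u(w)-\tilde u(w)=\Delta(w)H(0)+\int_0^w[\Delta(w)-\Delta(x)]\,\dot H\,dx+O(\delta\|D\|). \tag{14}$$

Equations (11) and (12), with the Lipschitz continuity of $g$ and $\psi$, give

$$\begin{aligned}
H(0)&=-i\omega g(w)u(w)\,\ell(w)+O(1),\\
\dot H(x)&=-\frac{i\omega g(w)u(w)}{w-x}+O\big(\ell(w-x)\big).
\end{aligned}$$

Substituting these into Eq. (14) and dividing by $u(w)$, we find

$$\frac{\tilde u_\pm(w)}{u_\pm(w)}=1+i\omega g(w)X(w)+O(E), \tag{15}$$

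where

$$X(w)=\ell(w)\Delta(w)+\int_0^w\frac{\Delta(w)-\Delta(x)}{w-x}\,dx. \tag{16}$$

The quantity $X$ is real and is the same on both sides of the cut. It is also small, $X=O(\delta\,\ell(\delta))$, since $\Delta$ is Lipschitz and vanishes at zero.

Equations (13) and (15) combine to give

$$\frac{g(w)}{\tilde g(w)}=[1+i\omega g(w)X(w)]^2+O(E). \tag{17}$$

The left side is real. The imaginary part of Eq. (17) is therefore

$$2gX\operatorname{Re}\omega+O(X^2)=O(E).$$

By Eq. (3) and the smallness of $X$, this implies $X=O(E)$. This is the step that requires $B\ne0$ in a frequency scan.

Equation (17) then gives $\|D\|\le C(\|\Delta\|+\delta\|D\|)$. For small $\delta$ the last term can be absorbed on the left. With a new constant $C$,

$$\|D\|\le C\|\Delta\|,\qquad |X(w)|\le C\|\Delta\|\quad(0<w\le\delta). \tag{18}$$

We finish with a maximum principle, analogous to that of the logarithmic Laplacian on small domains [13]. Suppose $\|\Delta\|>0$, and choose $w$ where $|\Delta|$ is largest. The integrand in Eq. (16) then never has the sign opposite to $\Delta(w)$, so

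$$|X(w)|\ge\ell(w)\|\Delta\|\ge\ell(\delta)\|\Delta\|.$$

This contradicts Eq. (18) as soon as $\ell(\delta)>C$. Hence $\Delta=D=0$ on $[0,\delta]$. Inverting $z(x)$ and using $\rho=g/\dot z$, we conclude that $\gamma=\tilde\gamma$ and $n=\tilde n$ near the surface.

### D. Continuation into the Sample

Let $z_*\le\min(L,\tilde L)$ be the largest depth such that the profiles agree on $[0,z_*)$. Off the cuts, $f$ and $\tilde f$ solve the same equation in this layer and have proportional values and derivatives at the surface. Their logarithmic derivatives therefore agree at $z_*$.

Suppose $z_*<\min(L,\tilde L)$. Removing the common layer leaves two admissible plasmas with the same $Y$, and the first is still regular. Sections IV B and IV C then extend the agreement beyond $z_*$, a contradiction. Thus $z_*=\min(L,\tilde L)$. For real-analytic profiles this follows directly from agreement near the surface.

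If $L\neq\tilde L$, removing the common layer leaves bare substrate in one sample, with $Y=iK$. In the other it leaves an admissible plasma, whose $Y$ is unbounded by Eq. (10). This is impossible, and Theorem 1 is proved. ∎

For Corollary 4, suppose that no $J$ and $\nu$ exist. Then for each $j$ there is a pair in $\mathcal K$ that differs by more than $\eta$, with amplitudes within $1/j$ at $B_1,\dots,B_j$. By the Arzelà–Ascoli theorem, a subsequence converges uniformly to two distinct members of $\mathcal K$. At a real field, $r$ depends continuously on the mass and the profiles. The limits therefore have equal amplitudes at every $B_j$, contradicting Theorem 1 and Proposition 2(i). ∎

### E. Regular Plasmas

We now prove Proposition 2. For (i) and (ii), suppose $F(s)=0$. For $z>z_s$ we have $s-\gamma>0$. Also, $\operatorname{Re}(i\omega)$ equals $0$ in a field scan and $s$ in a frequency scan. In both cases $\operatorname{Re}(U+K^2)\ge0$.

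Multiply Eq. (2) by $f^*$, integrate over $(z_s,L)$, and use $f'(L)=iKf(L)$. The real part gives

$$\int|f'|^2dz\le\operatorname{Re}(K^2)\int|f|^2dz-\operatorname{Im}K\,|f(L)|^2.$$

Since $f(z_s)=0$, we have $\int|f|^2\le(2L/\pi)^2\int|f'|^2$ and $|f(L)|^2\le L\int|f'|^2$. Hence

$$1\le(2|K|L/\pi)^2+L\max(0,-\operatorname{Im}K).$$

In case (i), $\operatorname{Im}K\ge0$ and the right side is below one. In case (ii), it is at most $9/(4\pi^2)+3/4<1$. Both cases give a contradiction.

For (iii), put $y=z-z_s$. Equation (5) gives

$$U+K^2=\frac{ih}{e^{y/d}-1},\qquad h=\frac{\omega\mu_0e^2}{ma[1-C_2t\,n(z_s)]}>0.$$

This is a Hulthén potential. As for the saturable profile of Ref. [6], the solution is hypergeometric:

$$f=e^{iKz}\,{}_2F_1(A_1,A_2;1+2\kappa;e^{-y/d}).$$

Here $\kappa=-iKd$, and $A_1,A_2$ are the roots of $A^2-2\kappa A+ihd^2=0$. Gauss's summation formula gives

$$F(s)=e^{iKz_s}\frac{\Gamma(1+2\kappa)}{\Gamma(1+A_1)\Gamma(1+A_2)}.$$

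A zero requires $A=-j$ for some positive integer $j$. The real part of the quadratic would then read $j^2+2jd\operatorname{Im}K=0$, which is impossible. ∎

### F. Adding Transmission

The proof of Theorem 3 uses a factorization of the kind studied by Sakhnovich for canonical systems [14]. Write

$$u=b_1e^{iKz}+b_2e^{-iKz},\qquad u'=iK(b_1e^{iKz}-b_2e^{-iKz}).$$

Then $\mathbf b=(b_1,b_2)^T$ obeys

$$\mathbf b'=\frac{\omega\rho}{2K(\zeta-\gamma)}N(z)\,\mathbf b,\qquad N=\begin{pmatrix}1&e^{-2iKz}\\-e^{2iKz}&-1\end{pmatrix}. \tag{19}$$

Let $M(\zeta)$ be the propagator through the whole plasma. Reciprocity fixes the transmission from the back as $Kt_f/k$. The data thus specify two independent solutions on both sides of the plasma, and so determine $M$.

Equation (9) applies to any solution with fixed values beyond $L$, and two independent solutions cannot both vanish at $z_s$. Hence $M$ jumps at every interior point of $\Sigma$. The two segments must coincide, so $m=\tilde m$ and $\Sigma=\tilde\Sigma$.

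Choose an interior point $s$, and split each propagator at the depth where its own rate equals $s$:

$$M_2M_1=\tilde M_2\tilde M_1.$$

The factors $M_1,\tilde M_1$ are analytic off $[s,\gamma(0)]$. The factors $M_2,\tilde M_2$ are analytic off $[\inf\gamma,s]$. All have unit determinant. Therefore

$$P=\tilde M_1M_1^{-1}=\tilde M_2^{-1}M_2$$

is analytic except possibly at $\zeta=s$.

By Section IV A, $P=O(\ln^2|\zeta-s|)$ there, so the singularity is removable. Since $P$ tends to the identity at infinity, Liouville's theorem gives $M_1=\tilde M_1$. Comparing coefficients of $1/\zeta$ yields

$$\int_0^{z_s}\rho N\,dz=\int_0^{\tilde z_s}\tilde\rho N\,dz.$$

Differentiating in $s$ gives $g(z_s)N(z_s)=\tilde g(\tilde z_s)N(\tilde z_s)$. The diagonal entries show that $g(z_s)=\tilde g(\tilde z_s)$, and the others that $e^{2iK(z_s-\tilde z_s)}=1$. The difference $z_s-\tilde z_s$ is continuous and tends to zero as $s\to\gamma(0)$. It therefore vanishes identically, and the profiles agree. ∎

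### G. Range of Validity

The theorems concern Eq. (1), which omits holes, nonparabolicity, and Landau quantization. A field scan also presumes that the profiles do not change with $B$; a frequency scan does not need this. We have not settled the cases of nonmonotonic rates, a frequency scan at $B=0$, or reflection alone from a nonregular plasma.

The required data are complex amplitudes at normal incidence, as provided by polarization-resolved time-domain detection. Reference [1] recorded intensities at 45°, so we do not infer a new exponent for InSb from those measurements.

Finally, our proofs use analytic continuation, which amplifies noise. Corollary 4 guarantees that fits within $\mathcal K$ converge as the data improve, but it gives no rate. We make no claim about the depth resolution attainable at a given noise level.

## V. SUMMARY

We have proved that the complex magneto-reflection of a regular Drude plasma, whose scattering rate decreases with depth, determines its effective mass and both of its depth profiles. One frequency with a range of fields suffices, and for a layer of finite thickness so does one nonzero field with a range of frequencies. Regularity holds at any density for thin layers and, in a field scan, for the depth-resolved Auger model. With transmission and back-side reflection, a field scan of a finite layer needs no such condition. Within this class, the law $1/\tau(n)$ is identifiable at a single time delay without a model of the excitation profile or the carrier decay.
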